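# A Pythagorean law for horospherical cusp excursions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Athreya proved that the upper rate of horospherical cusp excursions, measured by shortest vectors, is a constant plus the geodesic rate. For the Riemannian distance this was known in rank one, but in higher rank only inequalities were known. We show that the additive formula fails in higher rank and find the law that replaces it. It is a quadratic identity, valid for every orbit and every time on each arithmetic quotient whose rational and real ranks agree. We also give a formula with bounded error for all arithmetic quotients and for arbitrary sets of vectors, which contains Athreya's horospherical formula.

## 1. Results

### 1.1 Setting and previous work

Let $\mathbf G$ be a connected semisimple $\mathbb Q$-group, $G=\mathbf G(\mathbb R)$, $\Gamma\subset\mathbf G(\mathbb Q)$ an arithmetic subgroup, and $X=G/\Gamma$. Let $0\ne\mathfrak s\subset\mathfrak a$ be the Lie algebras of a maximal $\mathbb Q$-split torus and a maximal $\mathbb R$-split torus. Let $K$ be a maximal compact subgroup with Lie algebra orthogonal to $\mathfrak a$. Norms and distances come from the Killing form. Write $\rho(x)$ for the distance from $x$ to the base point in $K\backslash G/\Gamma$.

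Fix $0\neq z\in\mathfrak a$ and put
$$g_t=e^{tz},\qquad \nu=|z|,\qquad H=\{h: g_thg_{-t}\to e\text{ as }t\to+\infty\}.$$
For a bounded neighbourhood $B$ of $e$ in $H$, let $B_t=g_{-t}Bg_t$. The geodesic and horospherical excursions of $x\in X$ are
$$D(t)=\rho(g_tx),\qquad \beta(t)=\sup_{h\in B_t}\rho(hx).$$
Let $\overline\gamma,\underline\gamma$ be the upper and lower limits of $D(t)/t$, and $\overline\beta,\underline\beta$ those of $\beta(t)/t$.

The best results I know for individual orbits are these.

* **Athreya** [A, Theorem 2.1] takes $G=SL_d(\mathbb R)$ and $z=\operatorname{diag}(\frac nd I_m,-\frac md I_n)$, where $d=m+n$. He replaces $\rho$ by $\log\alpha_1$, where $\alpha_1(\Lambda)=\sup_{u\in\Lambda}\|u\|^{-1}$. Here $\Lambda\subset\mathbb R^d$ is discrete, misses $0\times\mathbb R^n$, and meets every symmetric convex set of large volume. He proves $\overline\beta=\frac nd+\overline\gamma=1-\frac1\mu$, where $\mu$ is the Diophantine exponent of $\Lambda$.
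* **Athreya and Paulin** [AP] prove $\overline\beta=\nu+\overline\gamma$ for non-divergent geodesics in negative curvature, in particular in real rank one.
* **Athreya and Margulis** [AM] treat arbitrary rank, with $z\in\mathfrak s$. They prove $\overline\beta\le\nu+\overline\gamma$, and $\overline\beta\ge\nu$ when $g_tx$ does not diverge.

Later work such as [KY, MSY] concerns almost every orbit or limit distributions.

### 1.2 The main theorem

**Theorem 1.** Suppose $\mathfrak s=\mathfrak a$. For every $x\in X$, as $T\to\infty$,
$$\boxed{\ \frac1T\int_1^T\Big(\frac{\beta(t)}t\Big)^2dt+\Big(\frac{D(T)}T\Big)^2=\nu^2+O_x\Big(\frac{\log T}T\Big).\ }$$

The hypothesis holds for $SL_d(\mathbb Z)$, $Sp_{2n}(\mathbb Z)$ and $SO(p,q;\mathbb Z)$, and for all Chevalley groups over $\mathbb Z$ or over imaginary quadratic integers. It is also necessary: if $\mathfrak s\ne\mathfrak a$, the identity fails for some $z$ and almost every $x$ (§3).

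**Corollary 2.** Suppose $\mathfrak s=\mathfrak a$, and let $x\in X$ be arbitrary.

1. With $E(T)=D(T)^2/T$,
$$\overline\beta^{\,2}=\nu^2-\lim_{\lambda\downarrow1}\ \liminf_{T\to\infty}\frac{E(\lambda T)-E(T)}{(\lambda-1)T}.$$
The same formula with $\limsup$ gives $\underline\beta^{\,2}$.
2. We have $\underline\beta^{\,2}+\overline\gamma^{\,2}\le\nu^2\le\overline\beta^{\,2}+\underline\gamma^{\,2}$. The ratio $\beta(t)/t$ converges if and only if $D(t)/t$ does, and then the squares of the limits add up to $\nu^2$.
3. If $\underline\gamma=0$, for instance if $g_tx$ does not diverge, then $\overline\beta\ge\nu$, with equality if and only if $\overline\gamma=0$.
4. If $Hx$ is not compact, then
$$\overline\beta\ge\nu_0:=\min\{|\alpha(z)|/|\alpha|:\ \alpha\text{ a root},\ \alpha(z)\neq0\}.$$
For $SL_d(\mathbb Z)$ this is sharp for every $z$.

Part 1 replaces the Athreya–Margulis inequalities by an equality. No formula in $\nu$ and $\overline\gamma$ alone is possible: §7 gives two non-divergent orbits with the same $\overline\gamma$ and different $\overline\beta$. It also gives a dense $H$-orbit with $\overline\beta<\nu$.

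### 1.3 Statements with bounded error

Give each representation $V$ of $G$ a Euclidean norm $|\cdot|$ for which $K$ acts orthogonally and $\mathfrak a$ symmetrically. Decompose $u=\sum u^\theta$ into eigenvectors of $z$ and put
$$\|u\|=\max_\theta|u^\theta|,\qquad \phi_u(t)=-\log\|g_tu\|,\qquad \mathcal Lf(t)=f(t)-tf'(t).$$
Derivatives are right derivatives. For $u\ne0$ the function $\phi_u$ is concave and piecewise linear, so its Legendre transform $\mathcal L\phi_u$ is nondecreasing on $[0,\infty)$.

Let $\Delta$ be a set of simple roots of $\mathfrak s$, with closed chamber $\mathfrak s^+$ and Weyl group $W$. Let $v^+$ be the point of $Wv$ in $\mathfrak s^+$. We use two standard facts ([BT, §12], [B, §§13–15]).

**(F1)** For $\alpha\in\Delta$ there is a $\mathbb Q$-representation $V_\alpha$ with a $\Gamma$-stable lattice $V_\alpha(\mathbb Z)$. It is generated by a rational vector $e_\alpha$ whose line has as stabilizer the standard maximal $\mathbb Q$-parabolic $P_\alpha$. The weight $\chi_\alpha$ of $e_\alpha$ is a positive multiple of the fundamental weight, and has multiplicity one. The other weights have the form $\chi_\alpha-\sum_{\alpha'\in\Delta} n_{\alpha'}\alpha'$ with $n_{\alpha'}\ge0$ and $n_\alpha\ge1$. Consequently, for some constants $r_\alpha>0$,
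$$\max_{\psi\text{ weight of }V_\alpha}\psi(v)=\chi_\alpha(v^+),\qquad \langle v,w\rangle=\sum_{\alpha\in\Delta} r_\alpha\,\alpha(v)\chi_\alpha(w).\tag{1}$$

**(F2)** There are a compact $\Omega\subset G$ and a finite $F_0\subset\mathbf G(\mathbb Q)$ with $G=\Omega\exp(-\mathfrak s^+)F_0\Gamma$.

Define the *depth vector* $c(x)\in\mathfrak s$, and a vector $\eta(g)\in\mathfrak s$, by
$$\chi_\alpha(c(g\Gamma))=-\log\min_{0\ne u\in V_\alpha(\mathbb Z)}\|gu\|,\qquad \chi_\alpha(\eta(g))=-\log\|ge_\alpha\|.$$
For $SL_d$, we have $c=(-\log\lambda_1,\dots,-\log\lambda_d)+O(1)$, where the $\lambda_i$ are the successive minima.

Write $v\preceq w+O(1)$ if $\chi_\alpha(v)\le\chi_\alpha(w)+O(1)$ for all $\alpha$. For fixed $x$ put $c(t)=c(g_tx)$. This path is uniformly Lipschitz. It is piecewise linear, because only finitely many vectors compete on a bounded interval.

**Theorem 3 (the deepest point).** Suppose $\mathfrak s=\mathfrak a$, and let $B$ be the exponential of a small ball. There are constants $L,C$ such that, for every $x$, every closed interval of length $L$ in $[0,\infty)$ contains a time $t$ for which some $\zeta\in Wz$ has the following properties.

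1. If $\alpha\in\Delta$ and $\alpha(c(t))\ge C$, then $\chi_\alpha\circ c$ equals a single function $\phi_u$ on $[t-2L,t+2L]$, and its slope at $t$ is $-\chi_\alpha(\zeta)$.
2. All $h\in B_t$ satisfy $c(hx)\preceq(c(t)+t\zeta)^++O(1)$, and some $h\in B_t$ satisfies $c(hx)=(c(t)+t\zeta)^++O(1)$. In particular,
$$\beta(t)=|c(t)+t\zeta|+O(1).$$

All constants are independent of $x$.

For $SL_d$, a single lattice in $B_tx$ therefore minimizes all the products $\lambda_1\cdots\lambda_k$ up to bounded factors. Its successive minima are comparable to the numbers $e^{-t\zeta_i}\lambda_i(g_tx)$, rearranged.

The last theorem needs no hypothesis on ranks. Write $f_1\approx f_2$ if $f_2(t-C)-C\le f_1(t)\le f_2(t+C)+C$ for all $t\ge C$. Put
$$\Psi(v)=\max\{\langle w,v\rangle: w\in\mathfrak s^+,\ |w|\le1\}.$$

**Theorem 4.** Let $z$ be arbitrary. The following hold with $C$ independent of $\Lambda$ and $x$.

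1. For $G=SL_d(\mathbb R)$ and every nonempty $\Lambda\subset\mathbb R^d\setminus\{0\}$,
$$\sup_{h\in B_t}\log\alpha_1(h\Lambda)\approx\sup_{u\in\Lambda}\mathcal L\phi_u(t).$$
2. For every arithmetic quotient and every $x=g\Gamma$, with $\eta_\xi(t)=\eta(g_tg\xi)$,
$$\beta(t)\approx\sup_{\xi\in\Gamma F_0^{-1}}\Psi(\mathcal L\eta_\xi(t)).$$

**Sources of ideas.** Proposition 6 extends the linear algebra of [A]. Moving along $H$ onto a rational divergent trajectory is the idea of [AM]. Piecewise linear models of trajectories come from the parametric geometry of numbers of Schmidt–Summerer, Roy, and Das–Fishman–Simmons–Urbański. Solan [So] extends that theory to general flows and proves a Grassmannian version of Lemma 5. The path $c(t)$ is also analogous to the Hecke paths of [KM]. The main new step is Lemma 8, which aligns a whole rational frame with the flow.

## 2. Flags and vectors

Let $P=MAN$ be a minimal real parabolic contained in all the $P_\alpha$, with $A=\exp\mathfrak a$ and $M=Z_K(\mathfrak a)$. Put
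$$K_z=\{k\in K:\operatorname{Ad}(k^{-1})z\in\mathfrak a\}.$$

**Lemma 5.** For every open neighbourhood $U$ of $e$ in $G$ there is $L$ such that each $g\in G$ satisfies $g_tg\in UK_zAN$ for some $t\in[0,L]$.

*Proof.* For $k\in K$, the point $kP\in G/P$ is fixed by the flow exactly when $\operatorname{Ad}(k^{-1})z\in\operatorname{Lie}P$. This vector is orthogonal to $\operatorname{Lie}K$, so the condition says $k\in K_z$.

The compact space $G/P$ embeds equivariantly in a projective space, where $g_t$ is diagonalizable with positive eigenvalues. Hence every forward orbit converges to a fixed point. The open sets $g_{-t}UK_zP/P$, $t\ge0$, therefore cover $G/P$. Take a finite subcover and note that $K_zM=K_z$. ∎

Only finitely many representations $V$ occur below. Choose $B$ to be the exponential of a small ball in $\operatorname{Lie}H$, and then a small open neighbourhood $U$ of $e$ in $G$, so that:

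* **(a)** for $b\in B$ and $\epsilon\in U$, the operator $b\epsilon-1$ has norm at most $1/(4\dim V)$ on each $V$;
* **(b)** for each $\epsilon\in U$ there is $b\in B$ such that $g_{-t}b\epsilon g_t$ lies in a fixed compact set for all $t\ge0$.

For (b), write $\epsilon=b^{-1}\exp Y$, with $Y$ small in the sum of the nonnegative eigenspaces of $\operatorname{ad}z$.

Condition (a) is used as follows. Let $\delta$ be a $K$-conjugate of $b\epsilon$, and let $y_1$ be a longest component of $y$ in some orthogonal decomposition of $V$. Then
$$|\delta y-y|\le|y_1|/4.\tag{2}$$

For this $B$, the sets $B_t$ increase with $t$. Any other bounded neighbourhood $B'$ satisfies $B_{t-C}\subset B'_t\subset B_{t+C}$ for some $C$. Such time shifts do not affect Corollary 2 or Theorem 4, and §5 shows that they do not affect Theorem 1. So we keep this $B$.

**Proposition 6.** Let $e_1,\dots,e_r$ be vectors in representations of $G$, each spanning a $P$-stable line. There is $C$ such that for all $g\in G$ and $t\ge C$:

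* every $h\in B_t$ satisfies $-\log\|hge_i\|\le\mathcal L\phi_{ge_i}(t+C)+C$ for all $i$;
* some $h\in B_t$ satisfies $-\log\|hge_i\|\ge\mathcal L\phi_{ge_i}(t-C)-C$ for all $i$.

*Proof.* Both $B_t$ and $\mathcal L\phi_{ge_i}(t)$ are nondecreasing. By Lemma 5 it suffices to prove the inequalities, without time shifts, at times $t\ge0$ with $g_tg=\epsilon kp$, where $\epsilon\in U$, $k\in K_z$ and $p\in P$.

The vector $y=kpe_i$ is an eigenvector of $z$, with eigenvalue $\theta$, say. By (2), for each $b\in B$ the $\theta$-component of $b\epsilon y$ is strictly the longest, and its length is comparable to $|y|$. Taking $b=e$ gives $\phi'_{ge_i}(t)=-\theta$, so
$$\mathcal L\phi_{ge_i}(t)=t\theta-\log|y|+O(1).$$
For $h=g_{-t}bg_t$, the vector $hge_i=g_{-t}b\epsilon y$ has length $\gg e^{-t\theta}|y|$. Now take the $b$ given by (b), which does not depend on $i$. Then $hge_i=(g_{-t}b\epsilon g_t)e^{-t\theta}y$ has length $\ll e^{-t\theta}|y|$. ∎

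**Proof of Theorem 4(1).** The group $SL_d(\mathbb R)$ is transitive on $\mathbb R^d\setminus\{0\}$. Apply Proposition 6 to a highest weight vector of $\mathbb R^d$ and take the supremum over $\Lambda$. ∎

**Recovering Athreya's theorem.** In his setting write $u=(u_1,u_2)\in\mathbb R^m\times\mathbb R^n$ and $t_u=\log(|u_2|/|u_1|)$. For $0\le t<t_u$ we have $\mathcal L\phi_u(t)=-\log\|u\|$, which is bounded above on $\Lambda$. For $t\ge t_u$ we have $\mathcal L\phi_u(t)=-\log|u_1|$. So his horospherical rate is
$$\limsup_{u\to\infty,\ |u_1|\le1}\ \frac{-\log|u_1|}{\log|u_2|-\log|u_1|}=1-\frac1\mu .$$
His remaining equality, $\frac nd+\overline\gamma=1-\frac1\mu$, is the classical Dani correspondence.

## 3. Depth and distance

The function $\Psi$ is $1$-Lipschitz, and $\Psi(v)\le|v|$ with equality on $\mathfrak s^+$. By (1),
$$v\preceq w+O(1)\ \Longrightarrow\ \Psi(v)\le\Psi(w)+O(1).\tag{3}$$
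Let $\operatorname{pr}:\mathfrak a\to\mathfrak s$ be the orthogonal projection, and $\mathfrak a^+$ the closed chamber of $P$. Rational characters of $P_\alpha$ vanish on $\ker\operatorname{pr}$, so the highest $\mathfrak a$-weight of $V_\alpha$ is $\chi_\alpha\circ\operatorname{pr}$.

The next lemma is standard reduction theory (compare [L]). We include the short proof.

**Lemma 7.** Let $x=\omega e^{-v}q\Gamma$, with $v\in\mathfrak s$, $\omega$ in a fixed compact set, and $q$ in a fixed finite subset of $\mathbf G(\mathbb Q)$. Then $c(x)=v^++O(1)$. Moreover, for all $x\in X$ and $\alpha\in\Delta$,
$$\alpha(c(x))\ge-O(1),\qquad \rho(x)=|c(x)|+O(1)=\Psi(c(x))+O(1).$$

*Proof.* The $\mathfrak s$-weight spaces are rational. Hence the nonzero weight components of elements of $qV_\alpha(\mathbb Z)$ have length bounded below, and each weight space contains a nonzero element of this lattice. So the shortest nonzero vector of $e^{-v}qV_\alpha(\mathbb Z)$ has length comparable to $\min_\psi e^{-\psi(v)}=e^{-\chi_\alpha(v^+)}$. This proves the first claim.

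By (F2), any $x$ has this form with $v\in\mathfrak s^+$. Then $c(x)=v+O(1)$ and $\rho(x)\le|v|+O(1)$.

We can also write $x=ke^{-y}k'\Gamma$ with $k,k'\in K$, $y\in\mathfrak a^+$ and $|y|=\rho(x)$. Bounding the contraction of $e^{-y}$ on each $V_\alpha$ gives $v\preceq\operatorname{pr}y+O(1)$. By (3), $|v|\le|y|+O(1)$. ∎

**Proof of Theorem 4(2).** The vectors $\xi e_\alpha$, $\xi\in\Gamma F_0^{-1}$, have bounded denominators. So $\eta(g\xi)\preceq c(g\Gamma)+O(1)$. By (F2), some $\xi$ satisfies $g\xi=\omega e^{-v}$ with $v\in\mathfrak s^+$, and then $\eta(g\xi)=v+O(1)=c(g\Gamma)+O(1)$. Hence
$$\rho(g\Gamma)=\sup_\xi\Psi(\eta(g\xi))+O(1).$$
Apply this to $hg$, exchange the suprema over $h$ and $\xi$, and use Proposition 6 and (3). ∎

**Necessity of equal ranks in Theorem 1.** If $\mathfrak s\ne\mathfrak a$, choose $z\in\mathfrak a^+\setminus\mathfrak s$. Bounding the contraction of $g_{-t}$ gives $c(hx)\preceq c(t)+t\operatorname{pr}z+O(1)$ for $h\in B_t$. Thus
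$$\beta(t)\le D(t)+t|\operatorname{pr}z|+O(1).$$
The function $\rho$ is integrable on $X$ and $D$ is Lipschitz, so the Borel–Cantelli lemma gives $D(t)=o(t)$ for almost every $x$. For these $x$, the left side in Theorem 1 has upper limit at most $|\operatorname{pr}z|^2<\nu^2$.

## 4. The deepest point

From now on $\mathfrak s=\mathfrak a$. Then $P$ and $N$ are defined over $\mathbb Q$.

**Lemma 8 (alignment).** There are $L$ and a finite $F\subset\mathbf G(\mathbb Q)$ such that, for every $x$, every closed interval of length $L$ contains a time $t$ with
$$g_tx=\epsilon k e^{-v}q\Gamma,\qquad \epsilon\in U,\quad k\in K_z,\quad q\in F,\quad v=c(t)+O(1).\tag{4}$$
The implied constant is independent of $x$.

For $SL_d$ this says that a sublattice of bounded index has an almost orthogonal basis of almost eigenvectors of the flow.

*Proof.* Since $x$ is arbitrary, it suffices to treat the interval $[0,L]$. Choose a relatively compact open $U'\ni e$ with $U'U'\subset U$, and take $L$ from Lemma 5 for $U'$.

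Write $x=\omega e^{-v_0}q_0\Gamma$ as in (F2). For some $t\in[0,L]$ we have
$$g_t\omega=\epsilon_1kan\in U'K_zAN.$$
Since $an$ is bounded, $a$ lies in a compact set $A_0\subset A$ independent of $x$.

Let $\mathcal O\subset N$ be the exponential of an open ball so small that $(ka)\mathcal O(ka)^{-1}\subset U'$ for all $k\in K$ and $a\in A_0$. The group $N_{q_0}=N\cap q_0\Gamma q_0^{-1}$ is cocompact in $N$, and $N(\mathbb Q)$ is dense in $N$. So there is a finite $F_1\subset N(\mathbb Q)$ with
$$N=\mathcal OF_1N_{q_0}\qquad\text{for all }q_0\in F_0.$$
Choose $o\in\mathcal O$ and $q_1\in F_1$ with $e^{v_0}ne^{-v_0}\in oq_1N_{q_0}$. Then
$$ne^{-v_0}q_0\Gamma=e^{-v_0}oq_1q_0\Gamma=o'e^{-v_0}q_1q_0\Gamma,$$
where $o'=e^{-v_0}oe^{v_0}$. We have $o'\in\mathcal O$ because $v_0\in\mathfrak a^+$.

This gives the factorization in (4), with
$$\epsilon=\epsilon_1(ka)o'(ka)^{-1},\qquad v=v_0-\log a,\qquad F=F_1F_0.$$
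Finally, $v$ is within bounded distance of $\mathfrak a^+$, so Lemma 7 gives $c(t)=v+O(1)$. ∎

Call the times $t\geq 0$ supplied by Lemma 8 *good*.

**Proof of Theorem 3.** Let $t$ be good and put $\zeta=\operatorname{Ad}(k^{-1})z$. Elements of $\mathfrak a$ that are conjugate under $K$ are conjugate under $W$, so $\zeta\in Wz$.

(1) Let $u_0$ generate $qV_\alpha(\mathbb Z)\cap\mathbb Re_\alpha$, and put $y_0=\epsilon ke^{-v}u_0$. Then $|y_0|\ll e^{-\chi_\alpha(v)}$.

An element $u\in qV_\alpha(\mathbb Z)$ outside $\mathbb Zu_0$ has a nonzero component of some weight $\psi\ne\chi_\alpha$. By (F1) and Lemma 7, $\psi(v)\le\chi_\alpha(v)-\alpha(v)+O(1)$. Hence
$$|\epsilon ke^{-v}u|\gg e^{\alpha(v)-\chi_\alpha(v)}.$$
So if $\alpha(c(t))\ge C$ and $C$ is large, then $\pm g_{s-t}y_0$ are the only shortest nonzero lattice vectors at all times $s\in[t-2L,t+2L]$.

The vector $ke^{-v}u_0$ is an eigenvector of $z$ with eigenvalue $\chi_\alpha(\zeta)$. By (2), the corresponding component of $y_0$ is strictly the longest. So the slope at $t$ is $-\chi_\alpha(\zeta)$.

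(2) For $h=g_{-t}bg_t$ with $b\in B$, we have
$$hx=ke^{-t\zeta}\,\delta\, e^{-v}q\Gamma,\qquad\delta=k^{-1}b\epsilon k.$$
Let $0\ne u\in qV_\alpha(\mathbb Z)$, and let $y_\psi$ be a longest weight component of $y=e^{-v}u$. Then $u_\psi\neq0$, so $|y_\psi|\gg e^{-\psi(v)}$. By (2), $|(\delta y)_\psi|\ge\frac34|y_\psi|$. Therefore
$$|ke^{-t\zeta}\delta y|\gg e^{-\psi(v+t\zeta)}\ge e^{-\chi_\alpha((v+t\zeta)^+)}.$$
This says that $c(hx)\preceq(v+t\zeta)^++O(1)$.

For the $b$ given by (b), we have
$$hx=(g_{-t}b\epsilon g_t)\,k\,e^{-(v+t\zeta)}q\Gamma,$$
and Lemma 7 gives $c(hx)=(v+t\zeta)^++O(1)$.

The map $w\mapsto w^+$ is $1$-Lipschitz, so we may replace $v$ by $c(t)$. The formula for $\beta(t)$ follows from (3) and Lemma 7. ∎

## 5. Proof of Theorem 1

Constants may now depend on $x$. For $t\ge1$, both $|c(t)|$ and $\beta(t)$ are $O(t)$. Put
$$Q(s)=|c(s)|^2,\qquad R(s)=\nu^2s^2+Q(s)-sQ'(s).$$
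Let $t$ be a large good time and let $|s-t|\le L$. By (1) and the Lipschitz property of $c$,
$$Q'(s)=2\sum_\alpha r_\alpha\,\alpha(c(t))\,\chi_\alpha(c'(s))+O(1).$$
Compare this term by term with
$$-2\langle c(t),\zeta\rangle=2\sum_\alpha r_\alpha\,\alpha(c(t))\,(-\chi_\alpha(\zeta)).$$

If $\alpha(c(t))<C$, both terms are $O(1)$ by Lemma 7. Otherwise $\alpha(c(t))>0$, and Theorem 3(1) says that $\chi_\alpha\circ c$ is concave with slope $-\chi_\alpha(\zeta)$ at $t$. Hence
$$Q'(s)\le-2\langle c(t),\zeta\rangle+O(1)\quad\text{if }s\ge t,$$
$$Q'(s)\ge-2\langle c(t),\zeta\rangle-O(1)\quad\text{if }s\le t.$$
Also $Q(s)=Q(t)+O(t)$. Since $|\zeta|=\nu$, Theorem 3(2) gives
$$\beta(t)^2=\nu^2t^2+Q(t)+2t\langle c(t),\zeta\rangle+O(t).$$
Thus $R(s)\ge\beta(t)^2-O(t)$ if $s\ge t$, and $R(s)\le\beta(t)^2+O(t)$ if $s\le t$.

Every large $s$ has a good time within distance $L$ on each side, and $\beta$ is nondecreasing. We obtain a pointwise form of the law:
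$$\beta(s-L)^2-O(s)\le R(s)\le\beta(s+L)^2+O(s).\tag{5}$$

Now
$$\frac{R(s)}{s^2}=\frac d{ds}\Big(\nu^2s-\frac{Q(s)}s\Big).$$
Because $\beta(s)=O(s)$, a bounded shift in the argument of $\beta$ changes $\int^T\beta(s)^2s^{-2}ds$ by $O(\log T)$. This also justifies our choice of $B$. Dividing (5) by $s^2$ and integrating gives
$$\int_1^T\frac{\beta(s)^2}{s^2}\,ds=\nu^2T-\frac{Q(T)}T+O(\log T).$$
By Lemma 7, $Q(T)=D(T)^2+O(T)$. Divide by $T$. ∎

## 6. Proof of Corollary 2

**Part 1.** By Theorem 1, the difference quotient equals $\nu^2$ minus the mean of $(\beta(t)/t)^2$ over $[T,\lambda T]$, up to $o(1)$. That mean lies between $\beta(T)^2/(\lambda T)^2$ and $\beta(\lambda T)^2/T^2$. So its upper and lower limits are within a factor $\lambda^2$ of $\overline\beta^{\,2}$ and $\underline\beta^{\,2}$ respectively. Let $\lambda\downarrow1$.

**Part 2.** The inequalities are immediate from Theorem 1. They show that $D(t)/t$ converges if $\beta(t)/t$ does. Part 1 gives the converse.

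**Part 3.** We need a lemma which says that a path of this kind cannot move steadily outwards at a very small speed.

Let $Y$ be a Euclidean space with inner product $\langle v,w\rangle=\sum_{i=1}^ra_i(v)f_i(w)$, where $(a_i)$ and $(f_i)$ are bases of $Y^*$. Fix a Lipschitz constant and a finite set $\Theta\subset\mathbb R$. Call a path $p$ in $Y$ *admissible* if it has that Lipschitz constant and, for each $i$:

* $a_i(p)\ge0$;
* on each interval where $a_i(p)>0$, the function $f_i(p)$ is concave and piecewise linear with slopes in $\Theta$.

Admissibility is preserved by uniform limits and by the rescalings $s\mapsto p(t+\lambda s)/\lambda$, $\lambda>0$.

**Lemma 9.** There is $\kappa>0$ such that every admissible path on $[0,\ell]$, $\ell>0$, with $|p|$ strictly increasing satisfies $|p(\ell)|\ge\kappa\ell$.

*Proof. Step 1: an admissible path of constant norm is constant.* In any interval, choose a point where $S=\{i:a_i(p)>0\}$ has maximal size. Near that point $S$ is constant, and on a smaller interval the functions $f_i(p)$, $i\in S$, are affine.

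The forms $f_i$ $(i\in S)$ and $a_j$ $(j\notin S)$ separate points, since $|v|^2=0$ if they all vanish at $v$. So $p$ is affine on the smaller interval, and hence constant there.

Thus $p$ is locally constant on a dense open set. Where $a_i(p)>0$, the piecewise linear function $f_i(p)$ therefore has slope $0$. Where $a_i(p)=0$, we have $a_i(p')=0$ almost everywhere. So $|p'|^2=\sum a_i(p')f_i(p')=0$ almost everywhere.

*Step 2: induction on $r$.* For $r=0$ there are no such paths. Suppose the lemma fails for $r$. Then for each $n\geq 2$ there is such a path with $|p(\ell)|<\ell/(3n)$.

Put $t_0=\ell$ and $t_{j+1}=t_j-3|p(t_j)|$, and continue as long as $|p(t_{j+1})|<(1-\frac1n)|p(t_j)|$. All these times are at least $\ell-3n|p(\ell)|>0$. The process must stop, since otherwise $p$ would vanish at a positive time.

At the stopping index rescale by $\lambda=|p(t_j)|$. This gives an admissible path $p_n$ on $[-3,0]$ whose norm increases strictly and lies in $[1-\frac1n,1]$. By Step 1, a subsequence converges uniformly to a constant unit vector $p_\infty$.

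Let $S=\{i:a_i(p_\infty)>0\}$, which is nonempty. For $i\in S$ and large $n$, the function $f_i(p_n)$ is concave on $[-3,0]$. Its slopes on $[-2,-1]$ tend to $0$. They lie in $\Theta$, so they eventually vanish. On $[-2,-1]$ the path $p_n$ thus moves parallel to
$$Y'=\{f_i=0\text{ for }i\in S\},\qquad\text{and}\qquad Y'^\perp=\{a_j=0\text{ for }j\notin S\}.$$
On that interval, its orthogonal projection to $Y'$ is admissible for the forms $(a_j,f_j)_{j\notin S}$ and has strictly increasing norm. But the projection tends to $0$, because $p_\infty\in Y'^\perp$. This contradicts the induction hypothesis. ∎

Apply the lemma to $Y=\mathfrak a$ with the forms $r_\alpha\alpha$ and $\chi_\alpha$. Use the Lipschitz constant of $c$, and let $\Theta$ be the set of eigenvalues of $-z$ on the spaces $V_\alpha$.

Let $\underline\gamma=0$. Part 2 gives $\overline\beta\ge\nu$, with equality if $\overline\gamma=0$. Suppose that $\overline\beta=\nu$ but $\overline\gamma>0$, and fix $0<\gamma_0<\min(\overline\gamma,\kappa/2)$.

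Choose $s_n\to\infty$ with $D(s_n)/s_n\to0$. Let $t_n$ be the last time before $s_n$ with $D(t_n)=\gamma_0t_n$. Then $t_n\to\infty$, and $D(s)\le\gamma_0s$ on $[t_n,s_n]$.

A subsequence of the paths $\tau\mapsto c(t_n\tau)/t_n$ converges uniformly on $[1,2]$ to a path $p$ with $|p(1)|=\gamma_0$. By Lemma 7 and Theorem 3(1), $p$ is admissible.

By Theorem 1 and $\overline\beta\le\nu$, the function $|p(\tau)|^2/\tau$ is nondecreasing. So $|p|$ is positive and strictly increasing. Positivity forces $s_n\ge2t_n$ for large $n$. Hence $|p(2)|\le2\gamma_0<\kappa$, contradicting Lemma 9.

**Part 4.** Suppose $\overline\beta<\nu_0$. At a good time $t$, Theorem 3(2) gives
$$|\alpha(c(t))+t\alpha(\zeta)|\le|\alpha|\beta(t)+O(1)\qquad(\alpha\in\Delta).$$
If $\alpha(\zeta)\ne0$, then $|\alpha(\zeta)|\ge\nu_0|\alpha|$. Since $\alpha(c(t))\ge-O(1)$, for large $t$ this forces $\alpha(\zeta)<0$ and $\alpha(c(t))\ge C$. So at all large good times $\zeta$ is the unique antidominant point of $Wz$.

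Let $I=\{\alpha\in\Delta:\alpha(\zeta)<0\}$ and take $\alpha\in I$. The intervals in Theorem 3(1) overlap, and on each of them the shortest vector is unique up to sign. So there is one vector $u_\alpha$ such that $g_su_\alpha$ is the shortest lattice vector for all large $s$.

The slope of $\phi_{u_\alpha}$ at every large good time is $-\chi_\alpha(\zeta)$. Hence $\chi_\alpha(\zeta)$ is the largest eigenvalue of $z$ that occurs in $u_\alpha$.

Fix a large good time $t$, with $\epsilon,k,q$ as in (4). By (F1), $\chi_\alpha(\zeta)$ is the smallest eigenvalue of $z$ on $V_\alpha$, and its eigenspace is $\mathbb Rke_\alpha$. So $g_tu_\alpha\in\mathbb Rke_\alpha$. On the other hand, $g_tu_\alpha=\pm y_0\in\mathbb R\epsilon ke_\alpha$. It follows that
$$k^{-1}\epsilon k\in P_I:=\bigcap_{\alpha\in I}P_\alpha .$$
Thus $g_tx=kpq\Gamma$ for some $p\in P_I$.

The unipotent radical $N_I$ of $P_I$ is defined over $\mathbb Q$, and $H=kN_Ik^{-1}$. So $Hg_tx=kpN_Iq\Gamma$ is compact, and so is $Hx=g_{-t}Hg_tx$. Sharpness is shown in Example 2. ∎

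## 7. Examples

**Example 1: the additive law fails.** Take $SL_4(\mathbb Z)$ and $z=\frac12\operatorname{diag}(1,1,-1,-1)$, which is Athreya's flow with $m=n=2$. Let $x=x_1\oplus x_2$, where $x_1,x_2$ are unimodular lattices in the coordinate planes $(1,3)$ and $(2,4)$.

In the induced metric each planar flow has speed $\nu_1=\nu/\sqrt2$. By Lemma 7, $D^2=D_1^2+D_2^2+O(t)$. Non-divergent planar orbits realize every upper geodesic rate in $(0,\nu_1)$, since irrational numbers realize every exponent $\mu>2$. They satisfy the additive law by [A]. Fix $\gamma\in(0,\nu_1)$.

First let $x_1$ be non-divergent with upper rate $\gamma$, and let $x_2$ have a bounded orbit. Corollary 2(1), applied to $SL_4$ and to $SL_2$, gives $\overline\beta^{\,2}-\nu^2=(\nu_1+\gamma)^2-\nu_1^2$. Hence
$$\overline\gamma=\gamma,\qquad\overline\beta=\sqrt{\nu^2+\sqrt2\,\nu\gamma+\gamma^2}<\nu+\gamma.$$

Next let $x_1$ and $x_2$ be copies of one non-divergent lattice with upper rate $\gamma/\sqrt2$. The same computation gives $\overline\gamma=\gamma$ and $\overline\beta=\nu+\gamma$. In both cases $g_tx$ is non-divergent.

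**Example 2: sharpness, and slow dense orbits.** Take $SL_d(\mathbb Z)$ and any diagonal $z$, and choose $i,j$ with $z_i>z_j$. Let $x=x_1\oplus\mathbb Z^{d-2}$, where $x_1$ is a unimodular lattice in the $(i,j)$-plane with bounded diagonal orbit. Decompose $z$ orthogonally as
$$z=z'+z'',\qquad z'=\tfrac12(z_i-z_j)(E_{ii}-E_{jj}).$$
The element $z''$ commutes with the $SL_2$ of this plane. So $g_tx=\omega_te^{tz''}\mathbb Z^d$ with $\omega_t$ bounded, and $D(t)=t|z''|+O(1)$ by Lemma 7.

By Corollary 2(2), $\beta(t)/t\to|z'|>0$. In particular $Hx$ is not compact. If $z_i-z_j$ is the least positive gap, then $|z'|=\nu_0$. So Corollary 2(4) is sharp.

Now let $d=3$, $z=\operatorname{diag}(3,-1,-2)$ and $(i,j)=(1,3)$, so that $|z'|<\nu$. Here $H$ is the lower unitriangular group. By Ratner's theorem [R], $\overline{Hx}=Jx$ for a closed connected subgroup $J\supset H$.

The horocycle orbit of $x_1$ is not periodic, so by Hedlund's theorem it is dense among planar unimodular lattices. Hence $Jx$ contains the orbit of $x$ under the $SL_2$ of the $(1,3)$-plane. Since $\Gamma$ is countable, $J$ contains this $SL_2$.

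The matrix $E_{13}$ and $\operatorname{Lie}H$ generate $\mathfrak{sl}_3$. So $Hx$ is dense, although $\overline\beta<\nu$. The non-divergence hypothesis in the Athreya–Margulis lower bound therefore cannot be replaced by density of $Hx$.
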